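# Learning the Second Best in Online Bilateral Trade: From Posted Prices to All Truthful Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A broker meets $T$ seller–buyer pairs drawn from an unknown distribution and wants to maximize the Gain From Trade (GFT) without subsidies. Existing regret bounds compare the broker with posted prices or distributions over them. We use the strongest possible benchmark, the *second best*: the GFT of the optimal truthful mechanism that is budget balanced in expectation. We show that the minimax regret is $\widetilde\Theta(\sqrt T)$ for independent valuations, $\widetilde\Theta(T^{2/3})$ for arbitrary joint distributions, and $\widetilde\Theta(\min\{\sqrt{\sigma T},T^{2/3}\})$ for densities bounded by $\sigma\ge2$. One algorithm attains all three rates. It knows only $T$, is never in deficit, and observes only whether a trade occurred and at which prices. The lower bounds hold even for a broker who sees all valuations and balances the budget only in expectation.

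## 1 Introduction

In *bilateral trade*, a broker mediates between a seller and a buyer with private valuations for an item. Myerson and Satterthwaite (1983) proved that voluntary, truthful and unsubsidized trade cannot in general be efficient. They also described the most efficient mechanism that remains feasible, now called the *second best*. Running it requires knowing the distribution of valuations.

The *repeated* problem, introduced by Cesa-Bianchi et al. (2021), asks what a broker can do without that knowledge. Its original benchmark was the best fixed price. Bernasconi et al. (2024a) introduced Global Budget Balance (GBB), under which the profit of one round may cover the loss of another, and proposed the best feasible distribution over price pairs as a benchmark. Lunghi, Piccinato, Castiglioni and Marchesi (2026a) showed that posted prices achieve regret $\widetilde O(T^{3/4})$ against it under bounded density, and suffer linear regret in general.

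Price distributions still fall short of the second best, even for uniform valuations. This paper determines how quickly an uninformed broker with no capital can match the second best itself.

### 1.1 Our Results and Techniques

We prove the following bounds on the minimax regret against the second best.

| Valuations | Upper bound | Lower bound |
|---|---|---|
| independent | $\widetilde O(\sqrt T)$ | $\Omega(\sqrt T)$ |
| joint density at most $\sigma$, for $2\le\sigma\le T^{1/3}$ | $\widetilde O(\sqrt{\sigma T})$ | $\Omega(\sqrt{\sigma T})$ |
| arbitrary | $\widetilde O(T^{2/3})$ | $\Omega(T^{2/3})$ |

The exponent $2/3$ is caused by the budget. With correlation, the largest achievable profit can be of the order of the *square* of the second-best GFT. Estimation errors that barely affect the GFT then create deficits that cannot be repaid.

Matching the lower bound requires learning errors that shrink with the first-best GFT $\mu$. Our main tool is a learner for monotone allocation rules with regret $\widetilde O(\sqrt{T\mu})$ on every distribution. It follows a regularized leader on a quadtree, but plays an *enlargement* of the leader. The additional trades pay for the instability of the GFT estimates, wherever the probability mass lies. The only cost of the enlargement is the extra utility left to the traders, and a grid built from a few samples makes this cost small.

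### 1.2 Price Benchmarks vs. the Second Best

Compared with Lunghi et al. (2026a), we raise the benchmark and remove the density assumption. We also let the learner use general truthful mechanisms, which is necessary (Proposition 3.1). The learner sees only its own transactions. For posted prices this is exactly one-bit feedback. For our mechanisms, the prices of an executed trade identify the two valuations, so the lower bounds for posted prices do not apply. We do not treat a learner who cannot see its own payments.

Two works on general mechanisms are closest to ours.

- Shi, Liu and Wan (2026) learn the second best offline from $\widetilde\Theta(\varepsilon^{-2})$ samples, for *independent regular* valuations. We need neither assumption, and our samples are censored and must be paid for.
- Di Gregorio et al. (2025) obtain regret $\widetilde O(\sqrt T)$ for *profit* maximization with correlated valuations, full feedback and no constraint. Our lower bound shows that this rate does not extend to the second best. Our learner also gives their rate without full feedback (Corollary 9.1).

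### 1.3 Additional Related Works

Chen et al. (2025) give tight rates against the best fixed price. Price distributions are studied under corruption by Lunghi et al. (2026b) and against an adversary by Ma et al. (2026). Babaioff et al. (2024) learn simple mechanisms from samples and ask about richer classes.

We borrow several ideas.

- Multiscale approximation of allocation regions comes from Di Gregorio et al. (2025, 2026).
- Dyadic price spreads for collecting profit come from Bernasconi et al. (2024a).
- Alternating primal–dual rounds with profit rounds follows Bernasconi et al. (2024b) and Lunghi et al. (2026b). We analyze it by the drift method (Neely, 2010).
- Our regularizer is a dilated entropy (Hoda et al., 2010).
- The enlargement anticipates the next update, in the spirit of the forecaster of Vovk (2001) and Azoury and Warmuth (2001).

## 2 Preliminaries

The seller's and buyer's valuations $(s_t,b_t)$, $t\in[T]$, are i.i.d. from a distribution $\mathcal P$ on $[0,1]^2$. Write
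$$w=(b-s)^+,\qquad \mu=\mathbb E[w],\qquad v=\mathbb E[w^2],\qquad \pi=\sup_{p\le q}\,(q-p)\,\mathbb P(s\le p,\ b\ge q).$$
Thus $\mu$ is the first-best GFT and $\pi\le\mu$ is the best posted-price profit. The notation $\widetilde O$ hides only absolute constants and powers of $\log T$.

**Mechanisms.** A mechanism is *truthful* if it is dominant-strategy incentive compatible and ex-post individually rational, in expectation over its own coins. Let $x(s,b)$ be its (Borel) probability of trade. By Myerson (1981), $x$ is *monotone*: nonincreasing in $s$ and nondecreasing in $b$. Moreover, the buyer's and seller's utilities are at least
$$\int_0^b x(s,u)\,du\qquad\text{and}\qquad\int_s^1x(u,b)\,du.\tag{1}$$
The broker's profit is the GFT minus the two utilities.

Every monotone $x$ has a *threshold implementation* attaining (1). Draw $\xi$ uniformly in $(0,1)$ and trade if $x(s,b)\ge\xi$. In that case, charge the buyer $q=\inf\{u:x(s,u)\ge\xi\}$ and pay the seller $p=\sup\{u:x(u,b)\ge\xi\}$. Otherwise no money moves.

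Setting $x$ to zero outside $\mathcal S=\{s\le b\}$ preserves monotonicity and lowers neither GFT nor profit. A *rule* is a monotone function $x:\mathcal S\to[0,1]$, extended by zero. Define the linear functionals
$$\mathsf{GFT}(x)=\mathbb E[w\,x(s,b)],\qquad \mathsf{Rent}(x)=\mathbb E\Big[\mathbb I(s<b)\int_s^b\big(x(s,u)+x(u,b)\big)du\Big],$$
and $\mathsf{PRO}=\mathsf{GFT}-\mathsf{Rent}$. The prices of a rule lie in $[s,b]$, so its realized profit lies in $[-w,w]$. The rule $x\equiv1$ is the VCG mechanism, with $q=s$, $p=b$ and profit $-w$.

**Learning Protocol and Budget Balance.** In each round the learner commits to a truthful mechanism, and a new pair of traders takes part in it. Let $\mathsf{GFT}_t$ and $\mathsf{PRO}_t$ be the realized GFT and profit, and let $B_t=\sum_{r<t}\mathsf{PRO}_r$. GBB requires $B_{T+1}\ge0$.

**Feedback Model.** Under *full feedback* the learner sees $(s_t,b_t)$ after each round. Under *outcome feedback* it sees whether trade occurred and, if so, the two prices.

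**Lemma 2.1.** *Let the rule $x$ be VCG, or continuous and strictly monotone in both arguments on $\mathcal S$. After a trade, $(p,q,\xi)$ determines $(s,b)$.*

*Proof.* We claim that $s=\max\{u\le q:x(u,q)\ge\xi\}$. Continuity gives $x(s,q)\ge\xi$, which settles the case $q=s$. If $q>s$, then $x(s,q)=\xi$, and strict monotonicity excludes every $u>s$. Symmetrically, $p$ determines $b$. ∎

**Regret Against the Second Best.** Define
$$\mathsf{SB}=\sup\{\mathsf{GFT}(x):x\text{ a rule},\ \mathsf{PRO}(x)\ge0\},\qquad R_T=T\cdot\mathsf{SB}-\mathbb E\sum_{t=1}^T\mathsf{GFT}_t.$$
No larger benchmark is attainable. Indeed, the expected time average of a GBB learner's mechanisms is truthful and has nonnegative expected profit, so $R_T\ge0$ even when $\mathcal P$ is known.

For independent valuations with positive densities on $[0,1]$, $\mathsf{SB}$ is also the Bayesian second best of Myerson and Satterthwaite. In that setting, every Bayesian incentive compatible mechanism has a dominant-strategy counterpart with the same interim utilities and expected surplus (Gershkov et al., 2013). If these utilities are nonnegative, switching to threshold prices can only raise its profit. Our proofs do not use this fact.

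## 3 Why Prices Fail and Correlation Hurts

**Proposition 3.1.** *If $\mathcal P$ is uniform, every posted-price learner with $\mathbb E[B_{T+1}]\ge0$ has $R_T\ge T/64$.*

*Proof.* The rule $\mathbb I(b-s\ge1/4)$ has profit $0$ and GFT $9/64$. For prices $(p,q)$ with $d=q-p$, the GFT plus half the profit equals $p(1-q)(\frac12+d)$. This is nonpositive if $d<-\frac12$. Otherwise it is at most $(1-d)^2(1+2d)/8\le1/8$. ∎

The next theorem applies to all truthful mechanisms.

**Theorem 3.2.** *Let $T$ exceed an absolute constant. Consider a full-feedback learner with $\mathbb E[B_{T+1}]\ge0$ on every distribution in a given class.*

1. *For the class of densities bounded by $\sigma\ge2$, some instance has $R_T=\Omega(\min\{\sqrt{\sigma T},T^{2/3}\})$.*
2. *For the class of product distributions, some instance has $R_T=\Omega(\sqrt T)$.*

### 3.1 Construction of the Hard Instances

If $\mathcal P$ has density $f$, then by (1) and Fubini's theorem the profit of a truthful mechanism is at most $\int x\,\psi_f$, where
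$$\psi_f(s,b)=(b-s)f(s,b)-\int_b^1f(s,u)\,du-\int_0^sf(u,b)\,du.$$
Equality holds for threshold prices. We start from a two-dimensional equal-revenue function whose $\psi$ vanishes outside one corner. Let $\varphi(s)=\min\{1,4s\}$ and $\chi(b)=\min\{1,4(1-b)\}$. For $b>s$, let $H=\varphi\chi/w$ and, almost everywhere,
$$f_*=-\partial_s\partial_bH=\frac{2\varphi\chi}{w^3}+\frac{\varphi'\chi+\varphi|\chi'|}{w^2}+\frac{\varphi'|\chi'|}{w}\ \in\ \Big[0,\frac{26}{w^3}\Big].$$
Set
$$K=\big\lfloor\min\{T^{1/3},(\sigma T)^{1/4}\}\big\rfloor\ge512,\qquad h=\frac1{4K},\qquad \Delta=\frac{256}K,\qquad \rho=\frac{2^{-20}K}{T}.$$
Let $U=\{b-s\ge2h\}$. For $k\in[K]$, attach to $U$ the triangle
$$A_k=\{s\le\tfrac14+kh,\ \ b\ge\tfrac14+(k+1)h,\ \ b-s<2h\}.$$
The triangles are disjoint, and the union of $U$ with any collection of them is a monotone region.

For $\omega\in\{0,1\}^K$, let $f_\omega$ equal $\rho f_*$ on $U$, $(1-\Delta\omega_k)\rho f_*$ on $A_k$, and $0$ on the rest of $\mathcal S$. Spread the remaining mass uniformly on $\{b<s\}$. The mass of $\mathcal S$ is at most $13\rho/h^2\le\frac12$, and the density is at most $\max\{26\rho/h^3,2\}\le\sigma$.

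**Lemma 3.3.** *Almost everywhere, $\psi_{f_\omega}$ equals $\rho\varphi'|\chi'|$ on $U$, equals $-\rho\Delta\omega_k/(2h^2)$ on $A_k$, and is nonpositive elsewhere. Its integral over $U$ is $\rho$.*

A triangle with $\omega_k=0$ therefore yields GFT $\Theta(\rho)$ at no cost. A triangle with $\omega_k=1$ costs $\Theta(\rho\Delta)$, out of a total income of $\rho$. The two kinds cannot be told apart reliably in $T$ rounds, so the learner can afford only a small fraction of either. It loses $\Omega(\rho KT)=\Omega(K^2)$. Appendix A gives the proofs.

## 4 Main Theorem and Proof Plan

**Theorem 4.1.** *Algorithm 1 takes only $T$ as input, uses outcome feedback, and always keeps $B_t\ge0$ for all $t\le T+1$. Its regret is*

1. *$\widetilde O(T^{2/3})$ for every $\mathcal P$;*
2. *$\widetilde O(\sqrt{\sigma T})$ if $\mathcal P$ has density at most $\sigma$;*
3. *$\widetilde O(\sqrt T)$ if $\mathcal P$ is a product distribution.*

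We work with exact real arithmetic. Each round requires solving at most one convex program with $O(T^2)$ variables and linear constraints.

Section 5 builds a grid from samples, and Section 6 states the algorithm. Section 7 bounds the cost of the samples. Section 8 gives the learner for monotone rules, and Section 9 completes the proof.

Rules never generate negative GFT, so $R_T\le T\mu$. **From now on we therefore assume $\mu\ge T^{-1/2}$.**

## 5 A Data-Driven Grid Is Enough

Samples come from VCG rounds. Such a round reveals $w$, and reveals $(s,b)$ if $w>0$. Denote the $k$-th sample by $(s^k,b^k)$, its surplus by $w^k$, and put $W_k=w^1+\dots+w^k$. The *first batch* ends at the first $n$ with $nW_n\ge T$. Set
$$W=W_n,\qquad \hat\mu=W/n.$$
The *second batch* consists of $n$ further samples. Each mechanism is chosen before the valuations are drawn. We may thus regard the batches as read from two independent infinite i.i.d. streams, independent of the valuations in all other rounds.

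We use the relative Vapnik–Chervonenkis inequalities (Boucheron et al., 2005, Theorem 5.1) in the following form. Fix a class of sets of constant VC dimension, and let $\widehat{\mathbb E}_k$ be the average over the first $k$ samples. There is $\ell=\Theta(\log T)$, $\ell\ge4$, such that with probability at least $1-1/T$,
$$\mathbb E[F]\le2\widehat{\mathbb E}_k[F]+\ell/k,\qquad\widehat{\mathbb E}_k[F]\le2\,\mathbb E[F]+\ell/k\tag{2}$$
for all $k\le T$ and all indicators $F$ of sets in the class. By linearity, (2) extends to mixtures of such indicators.

Let $\mathcal E_1$ be this event for the first stream and the class of intersections of at most three open or closed half-planes. We assume $T^{1/4}\ge6\ell$, which holds for large $T$.

**Lemma 5.1.** *On $\mathcal E_1$, we have $\frac12\sqrt{T/\mu}\le n\le3\sqrt{T/\mu}$ and $\mu/3\le\hat\mu\le3\mu$. Moreover, $4<\frac13\sqrt{T\mu}\le W\le9\sqrt{T\mu}$.*

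**The grid.** Let $N$ be the least power of two exceeding $3n$. The buyer's list contains $0,\frac1n,\dots,1$ and, for each $k\le n$, $\lceil w^k/\hat\mu\rceil$ copies of $b^k$. This gives at most $3n+1$ entries. Pad the list with zeros and sort it as $\beta_1\le\dots\le\beta_N$. Build the seller's list in the same way and sort it as $\alpha_1\ge\dots\ge\alpha_N$.

The distinct entries of a list are its *knots*. Let $\tau$ be half the smallest positive difference between two numbers that are knots or valuations observed in the second batch.

We map each valuation $b$ to a distribution $\kappa^B_b$ on $[N]$.

- At a knot $\beta$, it is uniform on $\{j:\beta_j=\beta\}$.
- For consecutive knots $\beta<\beta'$, it moves linearly from $\kappa^B_\beta$ to $\kappa^B_{\beta'}$ on $[\beta,\beta+\tau]$, and equals $\kappa^B_{\beta'}$ on $[\beta+\tau,\beta']$.

This is a continuous version of rounding up, and it is stochastically nondecreasing in $b$. Define $\kappa^S_s$ symmetrically, rounding down, and let $\kappa_{s,b}=\kappa^S_s\otimes\kappa^B_b$.

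Let $M_\tau$ be the set of pairs with $w>0$ such that $b\in(\beta,\beta+\tau)$ for a buyer's knot $\beta$, or $s\in(\alpha-\tau,\alpha)$ for a seller's knot $\alpha$. Given the first batch, these sets are nested in $\tau$, and the chosen one contains no sample of the second batch. Applying (2) to the second stream shows that
$$\mathcal E=\mathcal E_1\cap\{\mathcal P(M_\tau)\le\ell/n\}$$
has probability at least $1-2/T$.

The next lemma takes the place of a density assumption.

**Lemma 5.2.** *On $\mathcal E_1$, every set $I$ of $m$ consecutive indices satisfies*
$$\int_0^1\kappa^B_u(I)\,du\le\frac{2m}n,\qquad\mathbb E\Big[\kappa^B_b(I)\min\Big\{1,\frac w{m\hat\mu}\Big\}\Big]\le\frac{2+\ell}n.$$
*The same holds for the seller.*

Let $\gamma=4/W$, and let $\mathcal X$ be the polytope of coordinatewise nondecreasing arrays $X:[N]^2\to[\gamma,1]$. Each array induces the rule $\bar X(s,b)=\sum_z\kappa_{s,b}(z)X(z)$.

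**Lemma 5.3.** *On $\mathcal E$, for every rule $x$ there is $X\in\mathcal X$ with*
$$\mathsf{GFT}(\bar X)\ge\mathsf{GFT}(x)-\ell/n,\qquad\mathsf{Rent}(\bar X)\le\mathsf{Rent}(x)+O(\ell/n).$$

The three lemmas are proved in Appendix B.

## 6 High-Level Construction of the Algorithm

The algorithm raises money in two ways.

- The *lottery* draws $d$ uniformly from $\{2^{-1},\dots,2^{-J}\}$, where $J=\lceil\log_2T\rceil+1$, and $p$ uniformly from $[0,1]$. It posts $(p,p+d)$.
- The *empirical pair* maximizes, over $p\le q$, the average profit on the $k$ first-batch samples seen so far. We denote this maximum by $\hat\pi_k$. For $k=0$ the pair is $(0,1)$.

> **Algorithm 1.** Stop whenever $T$ rounds have been played.
>
> 1. **Sampling phase.** Until both batches are complete:
>    - if $B_t\ge1$, run VCG and record a sample;
>    - otherwise, post the lottery or the empirical pair, each with probability $\frac12$.
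> 2. If $W\le4$, never trade again. Otherwise build the grid and set $\Lambda=24\hat\mu/\hat\pi_n$.
> 3. **Learning phase.** In each remaining round, set $\lambda_t=\Lambda(1-B_t/W)^+$.
>    - If $B_t\ge1$, run one step of Algorithm 2 with weights $c_t=\frac{1+\lambda_t}{1+\Lambda}$ and $c'_t=\frac{\lambda_t}{1+\Lambda}$.
>    - Otherwise, post the empirical pair.

Rounds with $B_t<1$ are *profit rounds* and never lose money. Any other round loses at most $1$. Hence $B_t\ge0$ always.

## 7 Paying for the Samples

We first bound how fast money can be raised. A bound like the one for product distributions below appears in Shi et al. (2026).

**Lemma 7.1.**

1. *The lottery has expected profit at least $v/(16J)$. In particular, $\pi\ge v/(16J)$.*
2. *Always $v\ge\mu^2$. If the density is at most $\sigma$, then $v\ge\mu^{3/2}/(2\sqrt\sigma)$.*
3. *For product distributions, $\mu=O(\pi\log T)$.*
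4. *On $\mathcal E_1$, if $5\ell/\pi\le k\le T$, then $\hat\pi_k\ge2\pi/5$ and the empirical pair has expected profit at least $\hat\pi_k/4$.*

The lottery is slow, but it only has to finance the samples needed to find a good pair. That pair finances the rest.

**Lemma 7.2.** *If $\pi\ge10\ell\sqrt{\mu/T}$, the expected regret of the sampling phase is $\widetilde O\big(\frac\mu\pi(\sqrt{T\mu}+\frac\mu v)\big)$.*

Both proofs are in Appendix C.

## 8 Learning Monotone Rules from Executed Trades

**The regularizer.** The dyadic squares of $[N]^2$ form a quadtree with $L=1+\log_2N$ levels. Let $m_Q$ be the side of a square $Q$ and $Q^+$ its parent. The root has a formal parent $\top$. For $X\in\mathcal X$, put
$$X_Q=\max_{z\in Q}X(z),\qquad X_\top=1,\qquad\theta_Q=X_Q/X_{Q^+},\qquad\eta_Q=\hat\mu\,m_Q.$$
The maximum is attained at the top corner of $Q$, so $X_Q$ is a coordinate of $X$. With $\mathsf h$ the binary entropy in nats, define
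$$\Psi(X)=-\sum_Q\eta_QX_{Q^+}\mathsf h(\theta_Q).$$
Each term is a perspective of a convex function, so $\Psi$ is convex.

If $Q$ contains the top corner of its parent, its term vanishes identically. Call $X$ *proper* if $\theta_Q<1$ for all other squares, including the root. At a proper $X$, the function $\Psi$ is differentiable, with Bregman divergence
$$D(X',X)=\sum_Q\eta_QX'_{Q^+}\,\mathrm{kl}(\theta'_Q,\theta_Q).$$
Here $\mathrm{kl}$ is the binary relative entropy.

**The enlargement.** Fix a cell $z$, and let $\{z\}=Q_0\subset\dots\subset Q_{L-1}$ be the squares containing it. Write $a_l=X_{Q_l}$, $a_L=1$ and $\eta_l=2^l\hat\mu$. Define
$$Y_X(z,w)=a_0+\sum_{l=0}^{L-1}\int_{a_l}^{a_{l+1}}\min\Big\{1,\frac w{\eta_lu}\Big\}du,\qquad y_X(s,b)=\sum_z\kappa_{s,b}(z)\,Y_X(z,b-s).\tag{3}$$
Informally, the level set $\{X>u\}$ is rounded outward to squares of side $m$ with probability about $w/(\hat\mu mu)$.

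The following four lemmas are proved in Appendix D.

**Lemma 8.1.** *If $X$ is proper, then $y_X$ is a continuous, strictly monotone rule, and $y_X\ge\bar X\ge\gamma$.*

**Lemma 8.2.** *On $\mathcal E_1$, every $X\in\mathcal X$ satisfies*
$$0\le-\Psi(X)\le O(W\log^2T),\qquad\mathsf{Rent}(y_X)-\mathsf{Rent}(\bar X)\le O(\log^3T/n).$$

The next lemma is the central one. An importance-weighted gain raises the leader's objective by no more than the GFT actually earned. No variance term appears, so the location of the probability mass is irrelevant.

**Lemma 8.3.** *For every proper $X$, every $X'\in\mathcal X$, every cell $z$ and every $w\in[0,1]$,*
$$\frac{w\,X'(z)}{Y_X(z,w)}-D(X',X)\le w.$$

Rents are spread along segments, which makes their estimates stable.

**Lemma 8.4.** *Let $X$ be proper and $\varepsilon\le1$. Let $\nu$ be a nonnegative measure on cells with $\nu(Q)\le\varepsilon\eta_Q$ for all $Q$. Then for every $X'\in\mathcal X$,*
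$$-\langle\nu,X'\rangle-D(X',X)\le-\langle\nu,X\rangle+\varepsilon L\langle\nu,X\rangle.$$

> **Algorithm 2** (one step, with weights $c_t,c'_t\in[0,1]$).
>
> 1. Let $X_t$ maximize $\sum_r\hat f_r(X)-2\Psi(X)$ over $\mathcal X$, where $r$ ranges over the earlier steps.
> 2. Play the threshold implementation of $y_t=y_{X_t}$.
> 3. If there is no trade, set $\hat G_t=\hat U_t=0$. Otherwise recover $(s,b)$ by Lemma 2.1, draw a cell $z$ with probability $\kappa_{s,b}(z)Y_{X_t}(z,w)/y_t(s,b)$, and set
> $$\hat G_t(X)=\frac{wX(z)}{Y_{X_t}(z,w)},\qquad\hat U_t(X)=\frac1{y_t(s,b)}\int_s^b\big(\bar X(s,u)+\bar X(u,b)\big)du.$$
> 4. Set $\hat f_t=c_t\hat G_t-c'_t\hat U_t$.

Every $X_t$ is proper. Since $\gamma<1$, the set $\mathcal X$ contains a proper point. A step of size $\epsilon$ from an improper point toward it gains entropy of order $\epsilon\log(1/\epsilon)$ and changes all other terms by $O(\epsilon)$.

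**Proposition 8.5.** *Condition on the two streams and the sampling phase, and suppose $\mathcal E$ holds. Let Algorithm 2 run in a set $\mathcal A$ of rounds, where membership in $\mathcal A$ and the weights depend only on the past. Put $f_t=c_t\mathsf{GFT}-c'_t\mathsf{Rent}$. Then for every rule $x$,*
$$\mathbb E\sum_{t\in\mathcal A}\big(f_t(x)-f_t(y_t)\big)\le O\big(\sqrt{T\mu}\,\log^3T\big).$$

*Proof.* Let $X$ be given by Lemma 5.3. First-order optimality of $X_t$ shows that adding $\hat f_t$ raises the maximum in Step 1 by at most
$$S_t=\max_{X'\in\mathcal X}\big(\hat f_t(X')-2D(X',X_t)\big).$$
By Lemma 8.2, therefore,
$$\sum_{t\in\mathcal A}\hat f_t(X)\le O(W\log^2T)+\sum_{t\in\mathcal A}S_t.\tag{4}$$
Given $(s,b)$, a trade occurs with probability $y=y_t(s,b)$. Hence the conditional expectations of $\hat G_t(X)$ and $\hat U_t(X)$ are $\mathsf{GFT}(\bar X)$ and $\mathsf{Rent}(\bar X)$. The same holds with $X_t$ in place of $X$.

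Without a trade, $S_t=0$. With a trade, write $\hat U_t=\langle\nu,\cdot\rangle$. Lemma 5.2 gives
$$\nu(Q)\le\frac{4m_Q}{ny}=\varepsilon\eta_Q,\qquad\text{where }\varepsilon=\frac4{Wy}\le1.$$
Also $\hat U_t(X_t)\le2w$, because $\bar X_t\le\bar X_t(s,b)\le y$ on both segments of integration. Since $2D\ge c_tD+c'_tD$, Lemmas 8.3 and 8.4 give
$$S_t\le c_tw-c'_t\hat U_t(X_t)+\frac{8Lw}{Wy}.$$
Take the expectation given the past, and use Lemma 8.2 and $\mu/W\le3/n$:
$$\mathbb E_t[S_t]\le c_t\mathsf{GFT}(y_t)-c'_t\mathsf{Rent}(\bar X_t)+\frac{8L\mu}W\le f_t(y_t)+O\Big(\frac{\log^3T}n\Big).$$
Substitute this into (4). The claim follows from $f_t(\bar X)\ge f_t(x)-O(\ell/n)$ and $T/n\le W\le9\sqrt{T\mu}$. ∎

## 9 Putting Everything Together

*Proof of Theorem 4.1.* We first show that
$$R_T\le\widetilde O\Big(\frac\mu\pi\Big(\sqrt{T\mu}+\frac\mu v\Big)\Big).\tag{5}$$
If $\pi<10\ell\sqrt{\mu/T}$, this follows from $R_T\le T\mu$. Assume the opposite. Lemma 7.2 covers the sampling phase, and the failure of $\mathcal E$ adds at most $2$ to the regret of the later rounds. It remains to bound the learning phase under the conditioning of Proposition 8.5.

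We have $n\ge5\ell/\pi$. By Lemmas 5.1 and 7.1(4), $\Lambda\le180\mu/\pi$, and the empirical pair earns at least $\hat\pi_n/4$ in expectation. Fix a rule $x$ with $\mathsf{PRO}(x)\ge0$, and consider the conditional expectation of $\mathsf{GFT}_t+\lambda_t\mathsf{PRO}_t$.

- In a profit round, $\lambda_t\ge\Lambda/2$. The expectation is at least $\Lambda\hat\pi_n/8=3\hat\mu\ge\mu\ge\mathsf{GFT}(x)$.
- In any other round, it equals $(1+\Lambda)f_t(y_t)$, while $(1+\Lambda)f_t(x)=\mathsf{GFT}(x)+\lambda_t\mathsf{PRO}(x)\ge\mathsf{GFT}(x)$.

With sums over the learning phase, Proposition 8.5 gives
$$\mathbb E\sum_t\big(\mathsf{GFT}(x)-\mathsf{GFT}_t\big)\le(1+\Lambda)\,\widetilde O(\sqrt{T\mu})+\mathbb E\sum_t\lambda_t\mathsf{PRO}_t.$$
Let $\Phi(B)=\frac\Lambda{2W}((W-B)^+)^2$. Then $\Phi'(B_t)=-\lambda_t$, and $\Phi'$ is $(\Lambda/W)$-Lipschitz. Since $\mathsf{PRO}_t^2\le w_t$,
$$\lambda_t\mathsf{PRO}_t\le\Phi(B_t)-\Phi(B_{t+1})+\frac{\Lambda w_t}{2W}.$$
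The expected sum is at most $\frac{\Lambda W}2+\frac{\Lambda T\mu}{2W}=O(\Lambda\sqrt{T\mu})$. Taking the supremum over $x$ proves (5).

We now combine (5) with Lemma 7.1 and $R_T\le T\mu$.

1. For arbitrary $\mathcal P$, we may assume $\mu\ge T^{-1/3}$. Both $\mu/v$ and $\mu/\pi$ are $\widetilde O(1/\mu)$. Hence $R_T=\widetilde O(\sqrt{T/\mu}+\mu^{-2})=\widetilde O(T^{2/3})$.
2. For density at most $\sigma$, we may assume $\mu\ge\sqrt{\sigma/T}$. Both ratios are $\widetilde O(\sqrt{\sigma/\mu})$. Hence $R_T=\widetilde O(\sqrt{\sigma T}+\sigma/\mu)=\widetilde O(\sqrt{\sigma T})$.
3. For product distributions, $\mu/\pi=O(\log T)$ and $\mu/v\le1/\mu\le\sqrt T$. Hence $R_T=\widetilde O(\sqrt T)$. ∎

**Corollary 9.1.** *With outcome feedback, one algorithm earns expected profit at least $T\sup_x\mathsf{PRO}(x)-O(\sqrt T\log^3T)$ for every $\mathcal P$.*

*Proof.* Collect both batches by VCG, with no profit rounds. Then, if $W>4$, run Algorithm 2 with $c_t=c'_t=1$; otherwise stop trading. Every round has expected regret at most $2\mu$, which settles the case $\mu<T^{-1/2}$. Otherwise, on $\mathcal E_1$ there are at most $6\sqrt{T/\mu}$ sampling rounds. Proposition 8.5 covers the rest, and the failure of $\mathcal E$ costs $O(1)$. ∎

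## References

- K. Azoury, M. Warmuth (2001). Relative loss bounds for on-line density estimation with the exponential family of distributions. *Machine Learning* 43.
- M. Babaioff, A. Frey, N. Nisan (2024). Learning to maximize gains from trade in small markets. arXiv:2401.11596.
- M. Bernasconi, M. Castiglioni, A. Celli, F. Fusco (2024a). No-regret learning in bilateral trade via global budget balance. *STOC*.
- M. Bernasconi, M. Castiglioni, A. Celli, F. Fusco (2024b). Bandits with replenishable knapsacks: the best of both worlds. *ICLR*.
- S. Boucheron, O. Bousquet, G. Lugosi (2005). Theory of classification: a survey of some recent advances. *ESAIM: Probability and Statistics* 9.
- N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, S. Leonardi (2021). A regret analysis of bilateral trade. *EC*.
- H. Chen, Y. Jin, P. Lu, C. Zhang (2025). Tight regret bounds for fixed-price bilateral trade. arXiv:2504.04349.
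- S. Di Gregorio, P. Dütting, F. Fusco, C. Schwiegelshohn (2025). Nearly tight regret bounds for profit maximization in bilateral trade. arXiv:2509.22563.
- S. Di Gregorio, P. Dütting, F. Fusco, C. Schwiegelshohn (2026). Profit maximization in bilateral trade against a smooth adversary. arXiv:2605.12664.
- A. Gershkov, J. Goeree, A. Kushnir, B. Moldovanu, X. Shi (2013). On the equivalence of Bayesian and dominant strategy implementation. *Econometrica* 81.
- S. Hoda, A. Gilpin, J. Peña, T. Sandholm (2010). Smoothing techniques for computing Nash equilibria of sequential games. *Mathematics of Operations Research* 35.
- A. Lunghi, M. Piccinato, M. Castiglioni, A. Marchesi (2026a). A stronger benchmark for online bilateral trade: from fixed prices to distributions. arXiv:2602.05681.
- A. Lunghi, M. Castiglioni, A. Marchesi (2026b). Regret minimization in bilateral trade with perturbed markets. arXiv:2605.10475.
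- M. Ma, H. Song, Y. Tong (2026). Optimal online learning in bilateral trade through interest. arXiv:2611.01999.
- R. Myerson (1981). Optimal auction design. *Mathematics of Operations Research* 6.
- R. Myerson, M. Satterthwaite (1983). Efficient mechanisms for bilateral trading. *Journal of Economic Theory* 29.
- M. Neely (2010). *Stochastic Network Optimization with Application to Communication and Queueing Systems*. Morgan & Claypool.
- Q. Shi, S. Liu, Z. Wan (2026). Sample complexity of the second-best bilateral trade. arXiv:2608.25303.
- V. Vovk (2001). Competitive on-line statistics. *International Statistical Review* 69.

## Appendix A. Omitted Proofs from Section 3

*Proof of Lemma 3.3.* Since $\varphi(0)=\chi(1)=0$,
$$\int_b^1f_*(s,u)\,du=\frac{\varphi'\chi}w+\frac{\varphi\chi}{w^2},\qquad\int_0^sf_*(u,b)\,du=\frac{\varphi|\chi'|}w+\frac{\varphi\chi}{w^2}.\tag{6}$$
Hence $\psi_{f_*}=\varphi'|\chi'|$. This function has integral $1$ and is supported on $[0,\frac14]\times[\frac34,1]\subset U$. At a point of $U$, both integrals stay inside $U$, so $\psi_{f_\omega}=\rho\psi_{f_*}$ there.

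At $(s,b)\in A_k$, both integrals run through $A_k$ and then $U$. Applying (6) at $(s,s+2h)$ and $(b-2h,b)$ shows that their parts inside $U$ sum to $r=1/(2h^2)$ for $f_*$. As $\psi_{f_*}(s,b)=0$, the remaining terms of $\psi_{f_*}$ also sum to $r$. Thus $\psi_{f_\omega}=\rho((1-\Delta\omega_k)r-r)$.

Everywhere else, $(b-s)f_\omega\le0$. ∎

*Proof of Theorem 3.2(1).* On $A_k$ we have $wf_*=2/w^2\in[1/(2h^2),2/h^2]$, and $A_k$ has area $h^2/2$. So $g=\int_{A_k}2/w^2$ is at least $1/4$ and does not depend on $k$.

Let $x$ be the time average of the learner's allocation functions, and let $u_k(\omega)=\mathbb E_\omega\int_{A_k}2x/w^2$. By Lemma 3.3, the expected profit per round is at most $\rho\big(1-\frac\Delta4\sum_k\omega_ku_k(\omega)\big)$. Budget balance therefore gives
$$\sum_k\omega_ku_k(\omega)\le4/\Delta.\tag{7}$$
The region $U\cup\bigcup_{\omega_k=0}A_k$ has profit $\rho>0$, so it is feasible. Comparing with it yields
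$$R_T(\omega)\ge\rho T\sum_k\big((1-\omega_k)g-u_k(\omega)\big).\tag{8}$$

Let $\omega'$ arise from $\omega$ by changing $\omega_k$ from $0$ to $1$. Under $f_\omega$, the triangle $A_k$ has mass $m\le\rho/h\le\frac12$, and $\{b<s\}$ has mass at least $\frac12$. Bounding relative entropy by chi-square divergence,
$$\mathrm{KL}(f_{\omega'}\|f_\omega)\le\Delta^2m+2\Delta^2m^2\le\frac{2\Delta^2\rho}h=\frac1{2T}.$$
By Pinsker's inequality, the laws of the $T$ valuation pairs are within total variation $\frac12$. Hence $u_k(\omega)\le u_k(\omega')+g/2$.

Draw $\omega$ uniformly, and let $u_k^i$ be the mean of $u_k$ given $\omega_k=i$. Then $u_k^0\le u_k^1+g/2$, and (7) gives $\sum_ku_k^1\le8/\Delta=K/32$. By (8), the average regret is at least
$$\rho T\Big(\frac{Kg}4-\sum_ku^1_k\Big)\ge\frac{\rho TK}{32}=2^{-25}K^2.\qquad∎$$

*Proof of Theorem 3.2(2).* In instance $\pm$, let $a=\frac12\pm\epsilon$. The seller's valuation is $0$ with probability $a$ and $\frac45$ otherwise. Independently, the buyer's valuation is $\frac15$ with probability $a$ and $1$ otherwise. Put $m=\frac14-\epsilon^2$.

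Consider a truthful mechanism with nonnegative expected profit and GFT $G$. Let $x_1=x(0,\frac15)$, $x_2=x(\frac45,1)$ and $d=x_1-x_2$. Then
$$G\le m+\tfrac15(\tfrac14+\epsilon^2)(x_1+x_2)\pm\tfrac15\epsilon d,\qquad\tfrac45m(x_1+x_2)\le G.$$
The second inequality is (1) at the profile $(0,1)$, combined with budget balance. It follows that
$$G\le C\big(m\pm\epsilon d/5\big),\qquad C=\Big(1-\frac{1/4+\epsilon^2}{4m}\Big)^{-1}.$$

Consider the rule equal to $1$ at $(0,1)$, to $x_1$ on $\{0\}\times[\frac15,1)$, to $x_2$ on $(0,\frac45]\times\{1\}$, and to $0$ elsewhere. It attains equality whenever its profit is zero. If one of $x_1,x_2$ is $1$, the value of the other that gives zero profit tends to $\frac23$ as $\epsilon\to0$. So $\mathsf{SB}\ge C(m+\epsilon/20)$ in both instances, for small $\epsilon$.

Let $d_\pm$ be the value of $d$ for the learner's expected average mechanism in instance $\pm$. The two regrets sum to at least $\frac15TC\epsilon\big(\frac12-(d_+-d_-)\big)$. The relative entropy per round is $O(\epsilon^2)$. For $\epsilon=c/\sqrt T$ with $c$ a small constant, Pinsker's inequality gives $d_+-d_-\le\frac14$. ∎

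## Appendix B. Omitted Proofs from Section 5

*Proof of Lemma 5.1.* Inequality (2) applies to $w=\int_0^1\mathbb I(b-s>u)\,du$. For $k=\lceil2\sqrt{T/\mu}\rceil\le T$, it gives $W_k\ge(k\mu-\ell)/2\ge k\mu/4$, so $kW_k\ge T$. Thus $n\le3\sqrt{T/\mu}\le3T^{3/4}$, and $n\ell\le T/2$.

Next, $T\le nW\le2n^2\mu+n\ell$ gives $n\ge\frac12\sqrt{T/\mu}$. Hence $n\mu\ge\ell$. Also $W\ge T/n\ge\frac13\sqrt{T\mu}\ge2\ell$. So $\ell/n\le\min\{\mu,\hat\mu\}$, and (2) gives $\mu/3\le\hat\mu\le3\mu$. Finally, $W=n\hat\mu\le9\sqrt{T\mu}$. ∎

*Proof of Lemma 5.2.* The indices in $I$ correspond to at most $m$ consecutive knots, and consecutive knots are at most $1/n$ apart. So $u\mapsto\kappa^B_u(I)$ is supported on an interval of length at most $(m+1)/n$. This proves the first bound.

The values of this function at the knots form a unimodal sequence, and it is monotone between consecutive knots. Its superlevel sets are therefore intervals. Consequently, $F=\kappa^B_b(I)\min\{1,w/(m\hat\mu)\}$ is a mixture of indicators of sets $\{b\in I',\ b-s>u\}$ with $I'$ an interval, and (2) applies.

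Sample $k$ contributes at least $w^k/\hat\mu$ entries to the list. Hence
$$\widehat{\mathbb E}_n[F]\le\frac1{nm}\sum_{k\le n}\kappa^B_{b^k}(I)\frac{w^k}{\hat\mu}\le\frac1{nm}\sum_{j=1}^N\kappa^B_{\beta_j}(I)=\frac1n.\qquad∎$$

*Proof of Lemma 5.3.* Set $X(i,j)=\max\{\gamma,x(\alpha_i,\beta_j)\}$. Let $s^-$ be $s$ rounded down to a seller's knot, and $b^+$ be $b$ rounded up to a buyer's knot. If $w>0$ and $(s,b)\notin M_\tau$, then $\bar X(s,b)\ge x(s^-,b^+)\ge x(s,b)$. This gives the bound on GFT.

Everywhere, $\bar X(s,b)\le\gamma+x(s^-,b^+)$. The constant contributes $2\gamma\mu\le24/n$ to the rent. Let $e(s)=\int_0^1x(s,u)\,du$. Since $u^+\le\min\{1,u+1/n\}$, the remaining increase in the buyer's utility is at most
$$\int_0^1\big(x(s^-,u^+)-x(s,u)\big)du\le\frac1n+e(s^-)-e(s).$$
The last difference is zero at knots. Between consecutive knots $\alpha<\alpha'$, it is at most $e(\alpha)-e(\alpha')$, and these bounds sum to at most $1$.

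The set $\{\alpha<s<\alpha',\ w>0\}$ contains no first-batch sample, so it has probability at most $\ell/n$ by (2). The expected increase is thus at most $(1+\ell)/n$. The seller's utility is handled symmetrically. ∎

## Appendix C. Omitted Proofs from Section 7

*Proof of Lemma 7.1.*

(1) Given $(s,b)$ and $d$, the lottery earns $d(w-d)^+$ in expectation. If $w\ge1/T$, some available $d$ lies in $(w/4,w/2]$ and earns at least $w^2/8$. Since $v\ge\mu^2\ge1/T$, we have $\mathbb E[w^2\,\mathbb I(w\ge1/T)]\ge v/2$.

(2) The first claim is Jensen's inequality. For the second, $\mathbb E[w\,\mathbb I(w\le u)]\le\sigma u^2/2$. With $u=\sqrt{\mu/\sigma}$, we get $v\ge u\,\mathbb E[w\,\mathbb I(w>u)]\ge u\mu/2$.

(3) By independence, $\mu=\int_0^1\mathbb P(s\le u)\,\mathbb P(b\ge u)\,du$. The points where a factor is below $1/T$ contribute at most $1/T\le\mu/2$. Both factors are monotone, so the other points split into $O(\log T)$ intervals on which each factor varies by a ratio of at most $2$. Posting prices that approach the two ends of such an interval shows that it contributes at most $4\pi$.

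(4) By (2), $\pi\le2\hat\pi_k+\ell/k$. Hence $\hat\pi_k\ge2\pi/5\ge2\ell/k$. By (2) again, the empirical pair earns at least $(\hat\pi_k-\ell/k)/2\ge\hat\pi_k/4$. ∎

*Proof of Lemma 7.2.* A VCG round has nonpositive expected regret, and a profit round has expected regret at most $\mu$. It suffices to count profit rounds. Throughout the phase $B_t<2$, so the money raised never exceeds the money spent on VCG by more than $2$.

Let $k_0=\lceil5\ell/\pi\rceil$. Consider the profit rounds that occur during the first batch and before its $k_0$-th sample. They raise at most $W_{k_0}+2$, which has expectation $k_0\mu+2=O(\ell\mu/\pi)$. Each has conditional expected profit at least $v/(32J)$. Their expected number is therefore $\widetilde O(\mu/(\pi v))$.

Next consider the profit rounds in which the current empirical pair has expected profit at least $\pi/10$. Each earns at least $\pi/20$ in conditional expectation. On $\mathcal E_1$, the first batch costs at most $9\sqrt{T\mu}$, and the second costs at most $n\mu\le3\sqrt{T\mu}$ in expectation. The failure of $\mathcal E_1$ adds at most $1$ to the expected spending. So the expected number of these rounds is $O(\sqrt{T\mu}/\pi)$.

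On $\mathcal E_1$ we have $n\ge k_0$, and by Lemma 7.1(4) there are no other profit rounds. The expected number of other profit rounds is thus at most $1$. ∎

## Appendix D. Omitted Proofs from Section 8

*Proof of Lemma 8.1.* Write $Y_X(z,w)=\int_0^1k(u)\,du$, where $k=1$ on $[0,a_0)$ and $k(u)=\min\{1,w/(\eta_lu)\}$ on $[a_l,a_{l+1})$. Then $X(z)\le Y_X(z,w)\le1$.

When $z$ increases, no $a_l$ decreases. The index $l$ attached to a given $u$ cannot increase, so $k(u)$ cannot decrease. Thus $Y_X$ is nondecreasing in $z$.

It is also continuous in $w$. It is strictly increasing for $w\in[0,1]$, because $a_{L-1}<1$ and $\eta_{L-1}=N\hat\mu>1$. The claim follows because the kernels are continuous and stochastically monotone. ∎

*Proof of Lemma 8.2.* Let $F:[N]^2\to[0,R]$ be nondecreasing, with $F_Q=\max_QF$ and $F_\top=R$. We claim that
$$\sum_Qm_Q(F_{Q^+}-F_Q)\le2NLR.\tag{9}$$
Index the squares of side $m$ by $(i,j)\in[N/m]^2$, and give the value $R$ to indices out of range. For the square $Q$ with index $(i,j)$, the quantity $F_{Q^+}$ is at most the value at $(i+1,j+1)$. The differences therefore telescope to at most $R$ along each of the fewer than $2N/m$ diagonals. Summing over the $L$ levels proves (9).

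Let $\delta=X_{Q^+}-X_Q$. The inequalities $\mathsf h(u)\le u\ln(e/u)$ on $[0,1]$ and $u\ln(e/u)\le1$ on $[0,\infty)$ give
$$X_{Q^+}\mathsf h(\theta_Q)\le\delta\ln(e/\delta)\le\delta\ln N+1/N.$$
Using (9) and $\sum_Qm_Q\le2N^2$, we get $-\Psi(X)\le\hat\mu N(2L\ln N+2)$. This is $O(W\log^2T)$ because $N\le6n\le6T$.

For the rent, (3) implies
$$Y_X(z,w)-X(z)\le\sum_{Q\ni z}\min\{1,w/\eta_Q\}\ln(1/\theta_Q).$$
The points $(s,u)$ and $(u,b)$ in the definition of $\mathsf{Rent}$ have surplus at most $w$. So a square $Q=I\times I'$ adds to the buyer's expected utility at most
$$\ln(1/\theta_Q)\cdot\mathbb E\big[\kappa^S_s(I)\min\{1,w/\eta_Q\}\big]\cdot\int_0^1\kappa^B_u(I')\,du.$$
The seller's term is symmetric. Apply Lemma 5.2, and then (9) with $F=\ln(X/\gamma)$ and $R=\ln(1/\gamma)\le\ln T$:
$$\mathsf{Rent}(y_X)-\mathsf{Rent}(\bar X)\le\frac{4(2+\ell)}{n^2}\sum_Qm_Q\ln\frac1{\theta_Q}\le\frac{8(2+\ell)NL\ln T}{n^2}=O\Big(\frac{\log^3T}n\Big).\qquad∎$$

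**A recursion on the quadtree.** The last two proofs share one computation. For a proper $X$, define
$$\Gamma_Q(V)=\eta_Q\ln\big(1-\theta_Q+\theta_Qe^{V/\eta_Q}\big).$$
This is a scaled logarithmic moment generating function of a Bernoulli variable. Jensen's inequality and the bound $e^u\le1+u+u^2$ for $u\le1$ give
$$\theta_QV\le\Gamma_Q(V)\le\max\{V,0\},\tag{10}$$
$$\Gamma_Q(V)\le\theta_QV+\theta_Q(1-\theta_Q)V^2/\eta_Q\qquad\text{if }|V|\le\eta_Q.\tag{11}$$
Given numbers $V_{\{z\}}$ at the cells, set $V_P=\sum_{Q:\,Q^+=P}\Gamma_Q(V_Q)$ for every larger square $P$ and for $P=\top$. The variational formula for relative entropy gives
$$X'_QV_Q-\eta_QX'_{Q^+}\mathrm{kl}(\theta'_Q,\theta_Q)\le X'_{Q^+}\Gamma_Q(V_Q).$$
Sum over all $Q$ and cancel the terms of the internal squares. For every $X'\in\mathcal X$, this yields
$$\sum_zV_{\{z\}}X'(z)-D(X',X)\le V_\top.\tag{12}$$

*Proof of Lemma 8.3.* Write $Y=Y_X(z,w)$, and let $d_l$ be the $l$-th integral in (3). Put $V_0=w/Y$ at $z$ and zero at all other cells. Let $V_l$ be the resulting value at $Q_l$, with $V_L=V_\top$. By (10), $0\le V_{l+1}\le V_l\le V_0$. We prove by induction that
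$$a_lV_l\le V_0(a_0+d_0+\dots+d_{l-1}).$$
The right side is at most $V_0Y=w$. So the case $l=L$, together with (12), proves the lemma. The case $l=0$ is an equality. For the inductive step, we show that $a_{l+1}V_{l+1}-a_lV_l\le V_0d_l$.

*Case 1: $a_{l+1}\le w/\eta_l$.* Then $d_l=a_{l+1}-a_l$, and
$$a_{l+1}V_{l+1}-a_lV_l\le(a_{l+1}-a_l)V_l\le V_0d_l.$$

*Case 2: $a_{l+1}>w/\eta_l$.* The function $k$ from the proof of Lemma 8.1 equals $1$ on $[0,w/\eta_l]$. Hence $Y\ge w/\eta_l$ and $V_l\le V_0\le\eta_l$. By (11) and the induction hypothesis,
$$a_{l+1}V_{l+1}-a_lV_l\le a_lV_l\cdot\frac{a_{l+1}-a_l}{a_{l+1}}\cdot\frac{V_l}{\eta_l}\le V_0\,(a_{l+1}-a_l)\frac w{\eta_la_{l+1}}\le V_0d_l.\qquad∎$$

*Proof of Lemma 8.4.* Put $V_{\{z\}}=-\nu(z)$. By (10) and induction up the tree, every square satisfies
$$V_Q\le0,\qquad|V_Q|\le\nu(Q)\le\varepsilon\eta_Q,\qquad X_Q|V_Q|\le\sum_{z\in Q}\nu(z)X(z).$$
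Hence (11) applies and gives
$$X_{Q^+}\Gamma_Q(V_Q)\le X_QV_Q+\varepsilon\sum_{z\in Q}\nu(z)X(z).$$
Sum over all $Q$ and cancel the internal squares. Each cell lies in $L$ squares, so $V_\top\le-\langle\nu,X\rangle+\varepsilon L\langle\nu,X\rangle$. The lemma follows from (12). ∎
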